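\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arr}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\title[Curves with a Prescribed First Slope]{Construction of Curves with any Rational First Slope between $1/4$ and $1/2$}
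\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every characteristic $p$, every rational number in $[1/4,1/2]$ is the first slope of the Newton polygon of a smooth curve over $\F_p$. For the interior of this interval the curves are Fermat quotients $y^D=x(1-x)^c$, and their genus can be taken arbitrarily large. As an application, each such number is the exact rate of $p$-divisibility of $\#C(\F_{p^m})-1$ for some curve $C$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, and curves are smooth, projective and geometrically connected. Let $C$ be a curve of genus $g\ge1$ over $\F_p$, with Frobenius eigenvalues $\alpha_1,\dots,\alpha_{2g}$. The numbers $v_p(\alpha_i)$ are the {\bf slopes} of $C$. Arranged in increasing order they form its {\bf Newton polygon}, and the least of them is its {\bf first slope}. The first slope is a rational number in $[0,1/2]$. It equals $1/2$ exactly when $C$ is supersingular.

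Every symmetric Newton polygon occurs for a principally polarized abelian variety, but it is not known which ones occur for curves; see the survey \cite{Pr25}. The first slope already shows the difficulty. By the dimension formula \cite[Theorem 6.10]{Pr25}, a polygon with first slope at least $1/4$ has codimension at least $g^2/8$ in the moduli space of abelian varieties, whereas curves have only $3g-3$ moduli. A first slope with a large denominator forces $g$ to be large. A dimension count therefore predicts that only finitely many numbers in $[1/4,1/2]$ are first slopes of curves.

Special curves can defy such counts, as do the supersingular curves of van der Geer and van der Vlugt \cite{GV95}. For the Artin--Schreier curves $y^p-y=f(x)$, the first slope is governed by $p$-adic digits; see Moreno--Moreno \cite{MM95}, Scholten--Zhu \cite{SZ02} and Blache \cite{Bl12}. Our starting point is the paper of Moore and Zhu \cite{MZ24}, who use carry-free products to obtain the first slope $1/n$ for all $p$ and all $n\ge2$. For cyclic covers of the line with three branch points, Li--Mantovan--Pries--Tang \cite{LMPT19} and Schmidt \cite{Sc26} find slopes with large denominators. Their values come from counts of quadratic residues and require congruence conditions on $p$.

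These constructions give particular sequences of first slopes. We show that a whole interval of rational numbers occurs. For $D$ prime to $p$, let $C_{D,c}$ be the curve over $\F_p$ with affine equation
\[
C_{D,c}:\ y^D=x(1-x)^c .
\]

\begin{theorem}\label{T:main}
Let $p$ be any prime and let $\lambda$ be a rational number with $\frac14<\lambda<\frac12$. There are curves $C_{D,c}$ over $\F_p$ of arbitrarily large genus whose first slope is equal to $\lambda$.
\end{theorem}

The two endpoints are covered by \cite{MZ24}. So no characteristic imposes any restriction on the first slope in the upper half of its range.

\begin{corollary}\label{C:main}
For every prime $p$ and every rational $\lambda\in[\frac14,\frac12]$, there is a curve $C$ over $\F_p$ with first slope $\lambda$. It satisfies
\[
\#C(\F_{p^m})\equiv1 \bmod p^{\lceil\lambda m\rceil}\quad\text{for all }m\ge1,
\]
and this congruence fails for infinitely many $m$ if $\lambda$ is replaced by any larger real number.
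\end{corollary}

Here is the idea of the proof. By Stickelberger's theorem, $\frac12-\lambda$ must be the maximum, over a cyclic group, of a sum of three digit averages. We arrange that the third average vanishes. The first is large, can be tuned in small steps, and is close to its maximum for very few digit strings. The second is small, and we control its digits through a multiplier $A$. For a suitable random $A$, only boundedly many Frobenius orbits can attain the maximum. Changing a few digits of $A$ then makes the maximum exactly $\frac12-\lambda$.

\begin{remark*}
The method does not reach $\lambda<1/4$ (see Remark \ref{R:limit}), and it gives no useful bound on the genus. Viewing a first slope as an extremal digit average follows \cite{Bl12,MZ24}. Lemma \ref{L:closing} is a standard closing argument of ergodic optimization \cite{Je19}. The groups in Section \ref{S:arrays} are analogues of Berman's abelian codes \cite{Be67}, and the choice of $A$ is modelled on random coding.
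\end{remark*}

\vspace{3mm}
\noindent{\bf Organization of the paper:}
Section \ref{S:digits} translates first slopes into digit sums. Section \ref{S:key} proves a key lemma, which produces an exact first slope from four estimates. Section \ref{S:arrays} studies random arrays of digits, and Section \ref{S:frames} derives the estimates from them. Theorem \ref{T:main} and Corollary \ref{C:main} are proved in Section \ref{S:proof}.

\section{Slopes and $p$-adic digits}\label{S:digits}

Let $\T=\R/\Z$, with distance to zero $\|\cdot\|$ and $d$-torsion $\T[d]$. An {\bf $N$-arc} is an arc $[jp^{-N},(j+1)p^{-N})$ with $j\in\Z$. Let $\T'$ be the group of points of finite order prime to $p$. Multiplication by $p$ is invertible on $\T'$. Put $B(z)=z-\frac12$ for $0<z<1$ and $B(0)=0$. The {\bf bias} $b(z)$ of $z\in\T'$ is the average of the periodic sequence $B(p^tz)$.

The Frobenius eigenvalues of $C_{D,c}$ over a large field are Jacobi sums up to sign, and Stickelberger's theorem gives their valuations \cite{We52}, \cite[Theorem 3.2]{LMPT19}. The result is that the slopes are the numbers
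\begin{equation}\label{E:stick}
\tfrac12+b(z_1)+b(z_2)+b(z_3),\qquad (z_1,z_2,z_3)=(z,cz,-z-cz),
\end{equation}
where $z\in\T[D]$ and no $z_i$ is zero. If some $z_i$ is zero, the three biases add up to $0$. Note also that $b(z)=0$ if $p^tz=-z$ for some $t$. This is the classical source of supersingular Fermat curves \cite{SK79}.

\begin{definition}
A {\bf frame} $(r,n,\Delta,H)$ consists of an odd prime $r\neq p$, an integer $n\geq1$ with $p^n\equiv1\bmod r$, an odd divisor $\Delta$ of $n$ such that $p^{n/\Delta}$ has order $\Delta$ modulo $r$, and a nonzero subgroup $H\subseteq\T[p^n+1]$.
\end{definition}

Given a frame, put $m_0=n/\Delta$ and $\cE=(\T[r]\setminus\{0\})\times H$. For $e=(\alpha,h)\in\cE$ and $x,y\in\T$, define
\begin{gather*}
f(z,x)=\frac1{2\Delta}\sum_{j=0}^{2\Delta-1}B\bigl(p^{jm_0}z+(-1)^jx\bigr),\\
X_N(e,x)=\sum_{t=0}^{N-1}f\bigl(p^t(\alpha+h),p^tx\bigr),\qquad
Y_N(e,y)=\sum_{t=0}^{N-1}f(-p^t\alpha,p^ty).
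\end{gather*}
We refer to $t$ as time. Each $f(z,\cdot)$ occurring here is a step function with jumps in $\T[r|H|]$. Its value at a jump is the mean of its one-sided limits.

\begin{proposition}\label{P:slope}
Let $m\equiv m_0\bmod 2n$, let $d$ be a divisor of $p^m+1$ prime to $r|H|$, and let $A\in\Z$. For $e\in\cE$ and $x\in\T[d]$ put
\[
\Phi(e,x)=X_m(e,x)+Y_m(e,Ax).
\]
The summands of $X_m$ and $Y_m$ have period $m$ in time, and $2\Delta\Phi(e,x)\in\Z$. Some curve $C_{D,c}$ of genus at least $d/2$ has first slope $\frac12-\frac1m\max\Phi$.
\end{proposition}

\begin{proof}
Periodicity follows from $f(p^{m_0}z,-x)=f(z,x)$. Consider the triples
\[
(\alpha+h+x,\ -\alpha+Ax,\ -h-x-Ax),\qquad \alpha\in\T[r],\ h\in H,\ x\in\T[d].
\]
The first coordinate identifies this group with $\T[D]$, where $D=r|H|d$. So it has the form in \eqref{E:stick}. No coordinate vanishes if $\alpha,h\ne0$, which gives the bound on the genus.

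Multiplication by $p^{\Delta m}$ negates $h$ and $x$. Hence the third bias is zero, and all three are zero if $\alpha=0$. For $\alpha\neq0$ the first two add up to $\Phi/m$. The group is stable under negation, so the formula for the first slope follows. Finally, $2\Delta\Phi$ is the sum of $\sum_iB(p^tz_i)$ over $0\le t<2\Delta m$. These terms are all zero or all $\pm\frac12$, so their sum is an integer.
\end{proof}

By subadditivity the limits
\[
\xi(e)=\lim_{N}\tfrac1N\max_xX_N(e,x),\qquad \omega(e)=\lim_{N}\tfrac1N\max_yY_N(e,y)
\]
exist and are unchanged by $e\mapsto pe$. Taking $x=0$ gives $b(\alpha+h)\le\xi(e)$.

\begin{lemma}\label{L:closing}
We have $X_N(e,x)\le\xi(e)N+O(1)$. Given $\eps>0$, for every large multiple $N'$ of $2n$ there is a point $\rho$ of exact order $p^{N'}-1$ with $X_{N'}(e,\rho)\ge(\xi(e)-\eps)N'$. The same holds for $Y$ and $\omega$.
\end{lemma}

\begin{proof}
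The function $X_N(e,\cdot)$ attains its maximum on an open arc of length $p^{-N}/(r|H|)$. For some multiple $N'=N+O(1)$ of $2n$, this arc contains a point $\rho\in\T[p^{N'}-1]$. Periodicity gives $X_{N'}(e,\rho)\le\xi(e)N'$, whence the first claim. For the second take $N=\lfloor(1-\eps/2)N'\rfloor$. By the sieve of Eratosthenes, for large $q$ any $q^{\eps/4}$ consecutive integers include one prime to $q$. So the arc contains a point of exact order $p^{N'}-1$.
\end{proof}

We shall also use McDiarmid's inequality \cite{Mc89}. If a function of $Z$ independent variables changes by at most $1/Z$ when one variable is changed, then it exceeds its mean by $\eps$ with probability at most $\exp(-2\eps^2Z)$.

\section{Multipliers and exact slopes}\label{S:key}

\begin{keylemma}\label{L:key}
Fix a frame, a number $\eta\in(0,\frac14)$ with $n\eta\in\Z$, and real numbers $0<\theta<1$ and $0<\mu\le\mu'$. Put $s=\theta^2/10^5$. Suppose that the following hold for all $e=(\alpha,h)\in\cE$ and all large $N$.
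\begin{enumerate}
\item[(A1)] $\mu\le\omega(e)\le\mu'$ and $|b(\alpha)|\le\mu/100$.
\item[(A2)] The $y$ with $|Y_N(e,y)|>\mu N/100$ lie in at most $p^{(1-\theta)N}$ of the $N$-arcs.
\item[(A3)] The $x$ with $X_N(e,x)\ge(\eta-10\mu')N$ lie in at most $p^{sN}$ of the $N$-arcs.
\item[(A4)] $0<\max_{\cE}(\xi+\omega)-\eta\le\theta\mu/10^7$.
\end{enumerate}
Then there are curves $C_{D,c}$ of arbitrarily large genus with first slope $\frac12-\eta$.
\end{keylemma}

The proof occupies this section. With $e$ understood, we call $y$ {\bf typical} on $[t,t+N)$ if $|Y_N(p^te,p^ty)|\le\mu N/100$. We call $x$ {\bf efficient} there if $X_N(p^te,p^tx)\ge(\eta-10\mu')N$. From (A2) we obtain:
\begin{itemize}
\item[$(*)$] If a random point lies in each $N$-arc with probability $O(p^{-N})$, then with probability $1-O(p^{-\theta N})$ all points within $O(p^{-N})$ of it are typical on $[0,N)$.
\end{itemize}

\subsection{The choice of multiplier}\label{S:choice}
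We make the following choices in order.

\smallskip
(i) Define $\tau$ by
\begin{equation}\label{E:tau}
\max_{e}\bigl(\xi(e)+(1-\tau)\omega(e)\bigr)=\eta,
\end{equation}
and let $e_0$ attain the maximum. By (A1) and (A4), $0<\tau\le\theta/10^7$. Apply Lemma \ref{L:closing} to $e_0$ with $\eps=\tau\mu/100$. It gives a point $\rho_0$ for $X$ and a point for $Y$, both of the same order $q_0>r|H|$. Write the second point as $A_0\rho_0$ with $A_0>0$. Implied constants may depend on the data chosen so far, but not on later choices.

\smallskip
(ii) Take a large integer $N_0$, and then a large integer $q_1>\max(p^{N_0},q_0)$. Let $M$ be the prime-to-$p$ part of $q_1!$, and put $c_0=p^{m_0}+1$. Let $P$ be a positive multiple of $2n$ with $p^P\equiv1\bmod c_0M$. We only use
\[
m\equiv m_0\bmod P,\qquad d=(p^m+1)/c_0 .
\]
Then $d\equiv1\bmod M$, so Proposition \ref{P:slope} applies.

\smallskip
(iii) Take a large integer $\ell\ge N_0$. Let $\cK$ be the finite set of nonzero rationals $\kappa$ with $|\kappa|\le p^{2\ell}$ whose denominator is prime to $p$ and at most $q_1$. Put
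\[
x(\kappa)=\kappa/d-\kappa\in\T[d].
\]
Let $\kappa_0\in(-1,0)$ represent $-\rho_0$.

\smallskip
(iv) Let $\cF$ be a finite set of positive integers congruent to $A_0$ modulo $M$. We require its elements to be congruent to one another modulo every $q\le q_2$ prime to $p$, where $q_2$ is large in terms of $|\cF|$. The set will be specified in Section \ref{S:switch}.

\smallskip
(v) Let $W$ be any sufficiently large multiple of $\ell$, and put $L=\lceil10^4/\theta\rceil W$. Then $\tau\le W/(100L)$. Choose a set $I$ of multiples of $\ell$ in $[W,L)$, containing all those in $[W,5W)$, such that $J=\ell|I|$ lies in $[0.49L,0.51L]$ and
\begin{equation}\label{E:shift}
\#\{i\in I:\operatorname{dist}(i+t,I)\ge\ell\}\ge|I|/5\qquad\text{for all integers }|t|\ge2\ell .
\end{equation}
To find $I$, include each remaining multiple independently with probability $\frac12$. The left side of \eqref{E:shift} then has mean at least $(L-10W)/(8\ell)$. Now apply McDiarmid's inequality to $|I|$ and to each $|t|\le L$.

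\smallskip
Call $z\in\T$ {\bf active} if $\|qq_0z\|>p^{-4W}$ for all $1\le q<p^W$.

\begin{lemma}\label{L:random}
There is an integer $R=\sum_{i\in I}R_ip^i$, with $0\le R_i<p^\ell$, such that the following hold for every $A\in\cF+q_0R$, every $e\in\cE$ and every $x\in\T$. Here $\rho\in\T'$ is any point of order $q\le q_0p^W$.
\begin{enumerate}
\item If $x$ is efficient on $[0,3L)$ and $p^Wx$ is active, then $Ax$ is typical on $[0,W)$.
\item Let $q>q_1$ and $N=\lfloor\log_pq\rfloor$. If $\|x-\rho\|\le p^{-3L}$ and $x$ is efficient on $[0,3N)$, then $Ax$ is typical on $[0,N)$.
\item Let $x$ be efficient on $[0,3L)$. Suppose that either $x=\rho+\delta$ with $p^{-L-1}<|\delta|\le p^{-L}$, or $x=\rho+Up^{-L}+\delta$ with $U\in\Z\setminus p\Z$ and $|\delta|\le p^{-3L}$. Then $Ax$ is typical on at least $99\%$ of the intervals $[L-i-\ell,L-i)$, $i\in I$.
\item For $e=e_0$ and all $m\ge10L$, the point $Ax(\kappa_0)$ is typical on all but at most $|I|/\ell$ of the intervals $[m-i-\ell,m-i)$, $i\in I$.
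\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $R_i$ independently and uniformly. We show that each statement fails with probability less than $1/4$. The digits of $R$ in $[W,5W)$ form a uniform integer $R'\in[0,p^{4W})$, which contributes $R'q_0p^Wx$ to $Ax$.

(1) Suppose $p^Wx$ is active. Dirichlet's theorem gives a reduced fraction $j/q'$ with $p^W\le q'\le p^{4W}$ and $|q_0p^Wx-j/q'|\le q'^{-2}$. Split the range of $R'$ into runs of length $q'$. This shows that $Ax$ lies in each $W$-arc with probability $O(p^{-W})$. Since $A=O(p^L)$, it is enough to apply $(*)$ to one such $x$ in each $3L$-arc. By (A3) the failure probability is $O(|\cF|p^{3sL-\theta W})$, which tends to zero with $W$.

(2) Fix $N$. Points of order less than $p^{N+1}$ are $p^{-2N-2}$-separated, so (A3) leaves only $O(p^{3sN})$ possible $\rho$. Varying $R'$ shows that $A\rho$ takes each value in $\T[q]$ with probability $O(1/q)$. Apply $(*)$ to $A\rho$, and note that $A\rho$ does not depend on the element of $\cF$ if $q\le q_2$. Summing over $N$, the failure probability is $O(q_1^{-\theta/2}+|\cF|q_2^{-\theta/2})$.

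(3) Fix $e$, the element $F\in\cF$, the point $\rho$, a candidate $\sigma\in\T[q]$ for $A\rho$, and the $3L$-arc containing $x$. There are $O(|\cF|p^{3W+3sL})$ choices. In the first case they determine $\delta$ up to $O(p^{-3L})$, and in the second they determine $U$ modulo $p^L$. We fix such a value of $\delta$ or $U$, which causes errors $O(p^{-L})$ below.

In the first case,
\[
p^{L-i-\ell}Ax=p^{L-i-\ell}\Bigl(\sigma+q_0\delta\sum_{i'\ge i}R_{i'}p^{i'}\Bigr)+O(p^{-\ell}).
\]
Given the $R_{i'}$ with $i'>i$, the main term is uniform on a progression of $p^\ell$ terms whose difference is comparable to $p^{-\ell}$. In the second case the main term is $p^{L-i-\ell}\sigma+AUp^{-i-\ell}$. It does not involve the $R_{i'}$ with $i'>i$. Given those with $i'<i$, it is uniform on a coset of $\T[p^\ell]$.

Reveal the $R_i$ in decreasing order in the first case, and in increasing order in the second. By $(*)$, each interval fails with conditional probability $O(p^{-\theta\ell})$. As $\ell$ is large, the probability that more than $1\%$ fail is at most
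\[
2^{|I|}\,O(p^{-\theta\ell})^{|I|/100}\le p^{-\theta J/200}.
\]
This outweighs the number of choices, because $3W+3sL\le\theta L/2000$.

(4) Argue as in the first case of (3) for the single point $x(\kappa_0)$. Its dependence on $m$ is absorbed in the error term. Each interval fails with probability $O(p^{-\theta\ell})$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The possible maximizers}
Fix $R$ as in Lemma \ref{L:random}.

\begin{lemma}\label{L:classify}
Let $A\in\cF+q_0R$ and $0.9J\le\tau m\le1.1J$.
\begin{enumerate}
\item If $\Phi(e,x)\ge\eta m$, then $p^tx=x(\kappa)$ for some $t$ and some $\kappa\in\cK$.
\item If $\tau m\le0.91J$, then $\max\Phi<\eta m$.
\item If $\tau m\ge1.09J$, then $\Phi(e_0,x(\kappa_0))>\eta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\Phi(e,x)\ge\eta m$, and write $\xi=\xi(e)$, $\omega=\omega(e)$. We have $\xi+\omega-\eta\le\tau\omega$ by \eqref{E:tau}. Lemma \ref{L:closing} then gives
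\begin{equation}\label{E:budgetX}
\xi\ge\eta-2\mu',\qquad \xi m-X_m(e,x)\le\tau\omega m+O(1)\le\mu'L .
\end{equation}
It follows that $x$ is efficient on every interval of length $3L$.

Suppose that $Ax$ is typical on some intervals of length at least $N_0$ that are disjoint modulo $m$ and have total length $S$. Applying Lemma \ref{L:closing} to the gaps, we get $\Phi\le(\xi+\omega)m-0.99\,\omega S+O(1+S/N_0)$. Therefore
\begin{equation}\label{E:budgetY}
S\le1.02\,\tau m<1.13J<0.6L .
\end{equation}

By Lemma \ref{L:random}(1) and \eqref{E:budgetY}, the point $p^tx$ is active for fewer than $0.6L/W$ multiples $t$ of $W$ in $(0,m]$. Since $m\ge44L^2/W$, some interval of length $20L$ contains no such $t$. For each multiple $t$ of $W$ in it, $p^tx$ is within $p^{-4W}$ of a rational number with denominator less than $q_0p^W$. Distinct such rationals are more than $2p^{-3W}$ apart, so each of them is $p^W$ times the preceding one. Hence on an interval of length $19L$ we have
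\begin{equation}\label{E:shadow}
p^tx=p^t\rho+p^t\delta,\qquad |p^t\delta|\le p^{-3W},
\end{equation}
where $\rho\in\T'$ has order $q\le q_0p^W$ and $\delta\in\R$.

Suppose $q>q_1$, and put $N=\lfloor\log_pq\rfloor$. Cut the first $10L$ steps of this interval into pieces of length $3N$. By \eqref{E:budgetX} and Lemma \ref{L:closing}, the pieces on which $x$ is not efficient have total length at most $L$. By Lemma \ref{L:random}(2), $Ax$ is typical on the first third of each remaining piece. This contradicts \eqref{E:budgetY}. Thus $q\le q_1$.

If $\delta=0$, then $x=\rho\in\T[q]\cap\T[d]=0$. But $\Phi(e,0)/m\le\xi+\mu/100<\eta$ by (A1) and \eqref{E:tau}. So $\delta\ne0$.

Let $t_1\in\Z$ be the first time at which the equality in \eqref{E:shadow} holds. It exists because $x-\rho$ is a nonzero point of $\T'$. Let $t_2$ be the time with $p^{-1}<|p^{t_2}\delta|\le1$, so that $t_2-t_1\ge18L$. The point $p^{t_2-L}x$ has the first form in Lemma \ref{L:random}(3). By the minimality of $t_1$, the point $p^{t_1-L}x$ has the second form. So $Ax$ is typical on $99\%$ of the intervals in each of the two families
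\[
[t_1-i-\ell,\,t_1-i),\qquad [t_2-i-\ell,\,t_2-i)\qquad(i\in I).
\]
One family alone gives $S\ge0.99J$, which with \eqref{E:budgetY} proves (2). If $m-(t_2-t_1)\ge2\ell$, then \eqref{E:shift} lets us take $S\ge0.99J+0.19J$, contrary to \eqref{E:budgetY}. Hence $\kappa=dp^{t_1}\delta$ satisfies $0<|\kappa|\le p^{2\ell}$. Multiplying \eqref{E:shadow} by $d$ gives $\kappa\equiv-p^{t_1}\rho\bmod1$. So $\kappa\in\cK$ and $p^{t_1}x=x(\kappa)$, which proves (1).

For (3), write $A=F+q_0R$. Then
\[
p^{m-t}Ax(\kappa_0)=p^{m-t}A_0\rho_0+p^{-t}(F+q_0R)\kappa_0(c_0-1/d)\qquad(0<t\le m).
\]
The orbit of $A_0\rho_0$ avoids all jumps, and $q_0\kappa_0$ is an integer. So the second term does not affect the summand of $Y_m$, unless $i<t\le i+\ell+O(1)$ for some $i\in I$ or $t\le\log_pF+O(1)$. Likewise $X_m(e_0,x(\kappa_0))=X_m(e_0,\rho_0)+O(1)$. Using Lemma \ref{L:random}(4) and the choices in (i), we obtain
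\[
\Phi(e_0,x(\kappa_0))-\eta m\ge\bigl(\omega(e_0)-\tfrac{\mu}{50}\bigr)\tau m-\bigl(\omega(e_0)+\tfrac\mu{100}\bigr)J-O(L/\ell)>0.\qedhere
\]
\end{proof}

\subsection{Changing the maximum by one unit}\label{S:switch}
Fix $\alpha\in\T[r]\setminus\{0\}$, $\beta\in\T[M]$ and $\kappa\in\cK$, and put $\alpha'=p^{m_0}\alpha$. For $t\in\Z$ and $v\in\R$, let $g_t(v)$ be the limit of
\[
2\Delta\, f(-p^t\alpha',\,p^t\beta+p^tv')
\]
as $v'\to v$ with $v'-v$ of the sign of $\kappa$. Here $p^t\alpha'$ and $p^t\beta$ are computed in $\T'$, and $p^tv'$ in $\R$. For $v\in\Z[1/p]$ of the sign of $\kappa$, put
\[
\varphi(v)=\sum_{t\in\Z}\bigl(g_t(v)-g_t(0)\bigr).
\]
This is a finite sum, and $\varphi(p^Pv)=\varphi(v)$.

\begin{lemma}\label{L:switch}
There are positive multiples $F_1,\dots,F_4$ of $M$ with $F_1+F_4=F_2+F_3$ such that the numbers $v_i=c_0\kappa F_i$ satisfy
$\varphi(v_1)+\varphi(v_4)-\varphi(v_2)-\varphi(v_3)=\pm1$.
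\end{lemma}

\begin{proof}
Since $-p^{m_0}$ has order $2\Delta$ modulo $r$, the function $2\Delta f(-\alpha',\cdot)$ has $2\Delta$ distinct jumps. They lie in $\T[r]$, have size $\pm1$, and include $\alpha'$. Let $v\in\Q$ represent $\alpha'-\beta$. For $t<0$, the point $p^t\beta+p^tv$ differs from $p^t\alpha'$ by a point of $p$-power order. So $g_t$ jumps at $v$ exactly when $v$ has $p$-adic valuation at least $-t$.

Let $\Lambda=c_0\kappa M\,\Z[1/p]$, a dense subgroup of $\R$. Choose two representatives $v,v^*$ of $\alpha'-\beta$ with the sign of $\kappa$, with valuations $1$ and $0$, and with $v^*-v\in\Lambda$. Take $v_2<v<v_1$ in $\Lambda$ very close to $v$. Put $v_3=v_1+v^*-v$ and $v_4=v_2+v^*-v$. In the alternating sum, the terms with $t\ge0$ cancel because $v^*-v\in\Z$. Among the terms with $t<0$, only the jump of $g_{-1}$ at $v$ contributes. Multiplying by a power of $p^P$ clears denominators.
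\end{proof}

\begin{proof}[Proof of Key Lemma \ref{L:key}]
A \emph{switch of type $(\alpha,\beta,\kappa)$} is a pair of positions $k,k'\in P\Z$. With $F_i$ as in Lemma \ref{L:switch}, it contributes $F_2p^k+F_3p^{k'}$ when off and $F_1p^k+F_4p^{k'}$ when on. Take $\nu_0=4\Delta P|\cE||\cK|$ switches of each type. Let $\nu$ range over the vectors indexed by types with entries in $\{0,\dots,\nu_0\}$. Turn on as many initial switches of each type as $\nu$ prescribes, and let $F(\nu)$ be $A_0$ plus all the contributions. Let $\cF$ be the set of all $F(\nu)$.

The number of vectors $\nu$ does not depend on the positions, so we may fix $q_2$ first. We then choose the positions large, far apart, and with $p^k\equiv p^{k'}$ modulo every $q\le q_2$ prime to $p$. Now (iv) holds, and we choose $W$ and $R$ as above.

Put $A=F(\nu)+q_0R$ and $m=m_0+Pj$, in the range of Lemma \ref{L:classify}. We claim that each of the integers
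\[
\Psi_{e,\kappa}(j,\nu)=2\Delta\bigl(\Phi(e,x(\kappa))-\eta m\bigr)
\]
is an affine function of $(j,\nu)$ in which some entry of $\nu$ has coefficient $\pm1$. Let $\rho\in\T'$ be the class of $-\kappa$. For $-m\le t<0$,
\begin{equation}\label{E:local}
p^{m+t}Ax(\kappa)=p^{m_0+t}A\rho+p^tA\kappa(c_0-1/d).
\end{equation}
For $t\le-2L$ the last term is tiny, and the summand of $Y_m$ is a one-sided limit along a periodic orbit that is independent of $\nu$. For $t>-2L$ the term $1/d$ only selects a one-sided limit, so the summand is independent of $m$. The same applies to $X_m$. Thus $\Psi_{e,\kappa}$ is affine in $j$, with a coefficient that is independent of $\nu$ and at most $4\Delta P$ in absolute value.

For $-W\le t<0$, apart from the term $1/d$, the right side of \eqref{E:local} equals $p^t\beta+p^tc_0\kappa F(\nu)$. Here $\beta=p^{m_0}A\rho+c_0\kappa q_0R\in\T[M]$ is independent of $\nu$. Changing the entry at a position $k$ moves this point by an integer at times $t\ge-k$. At a time somewhat before $-k$, the old and new points are close to $p^t\beta$ and on the same side of it. So no jump lies between them. The same then holds at all earlier times, since multiplication by $p$ maps jumps to jumps. At the times in between, higher positions contribute integers, while $A_0$ and the lower positions contribute a tiny number with the sign of $\kappa$. Hence $\Psi_{e,\kappa}$ depends on $\nu$ through the sum of $\varphi(c_0\kappa F_i)$ over all the entries $F_i$. The claim now follows from Lemma \ref{L:switch}.

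By Lemma \ref{L:classify} there are $j_0<j_1$ such that, for all $\nu$, the maximum of the $\Psi_{e,\kappa}$ is negative at $j_0$ and positive at $j_1$. Functions that do not increase with $j$ stay negative, and we discard them. Let $j(\nu)\in(j_0,j_1)$ be the least real root of the remaining ones.

One function $\Psi$ supplies this root for at least a fraction $1/(|\cE||\cK|)$ of all $\nu$. Consider lines in a coordinate direction in which $\Psi$ has coefficient $\pm1$. Some such line contains at least $4\Delta P$ of these $\nu$. They are consecutive, because the set where one affine function is least is convex. Along them $j(\nu)$ moves in steps of $\pm1/c_1$ within $\frac1{c_1}\Z$, where $c_1\le4\Delta P$ is the coefficient of $j$. So $j(\nu)$ is an integer for some $\nu$.

For this $\nu$ and $j=j(\nu)$, Lemma \ref{L:classify}(1) gives $\max\Phi=\eta m$. Apply Proposition \ref{P:slope} and let $W\to\infty$.
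\end{proof}

\section{Random arrays of digits}\label{S:arrays}

Let $u_1,u_2,\dots$ be distinct odd primes, and put $\Gamma_i=\prod_{j\le i}\Z/u_j$. A {\bf line} in direction $j$ is a coset of $\Z/u_j$. We use two groups of arrays:
\begin{align*}
\bT_i&=\{a\in\T^{\Gamma_i}:\ a\text{ has sum zero on every line}\},\\
K_i&=\{w_1+\dots+w_i:\ w_j\in\T^{\Gamma_i}\text{ is constant on the lines in direction }j\}.
\end{align*}
Thus $\bT_0=\T$ and $K_0=0$. Let $a\in\bT_i$ be Haar distributed. If one value of each coordinate of $\gamma$ is excluded, the remaining $a_\gamma$ are independent and uniform, and the others are signed sums of them. Likewise, for $j\le i$, the restrictions of $a$ to the cosets of $\Gamma_j$ are Haar distributed on $\bT_j$. They are independent once one value of each later coordinate is excluded. Put
\begin{gather*}
\psi(z,w)=\tfrac12\bigl(B(z+w)+B(z-w)\bigr),\\
E_N(a,w)=\frac1{N|\Gamma_i|}\sum_{\gamma\in\Gamma_i}\sum_{t=0}^{N-1}\psi(p^ta_\gamma,p^tw_\gamma).
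\end{gather*}
Call $w$ {\bf generic} if no $p^N(a_\gamma\pm w_\gamma)$ is zero. The function $E_N(a,\cdot)$ is locally constant on generic points. For $i\ge1$, its maximum on a coset of $K_i$ is attained at a generic point, as one sees by adding a small constant array of one sign or the other. By subadditivity we may define
\[
U_i=\lim_N\Ex\max_{w\in K_i}E_N(a,w),\qquad
V_i=\lim_N\,\sup_{w_0\in\T^{\Gamma_i}}\Ex\max_{w\in w_0+K_i}E_N(a,w).
\]

\subsection{Growth in small steps}

\begin{proposition}\label{P:steps}\leavevmode
\begin{enumerate}
\item $V_0=0$ and $U_i\le V_i\le U_{i+1}$.
\item $U_i\ge\frac14-\prod_{j\le i}(1-1/u_j)$.
\item Let $\eps>0$ be small and $0\le j\le i$. Suppose that $\sum_{j<j'\le i+1}1/u_{j'}\le\eps$, and that $u_{i+1}$ is large in terms of $p$, $\eps$ and $|\Gamma_j|$ only. Then $V_{i+1}\le V_i+O(\eps)$, with an absolute implied constant.
\end{enumerate}
\end{proposition}

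\begin{proof}
(1) The function $B$ has mean zero, so $V_0=0$. The group $K_{i+1}$ is the sum of $K_i^{u_{i+1}}$ and a diagonal copy of $\T^{\Gamma_i}$. This gives $V_i\le U_{i+1}$.

(2) By inclusion--exclusion, an element of $K_i$ can take arbitrary values on the set of $\gamma$ having a zero coordinate. There take $w_\gamma$ just below $-a_\gamma$. Then $\psi(p^ta_\gamma,p^tw_\gamma)=\frac14+\frac12B(2p^ta_\gamma)$, which has mean $\frac14$. Elsewhere use $\psi\ge-\frac12$.

(3) Put $u=u_{i+1}$ and $k_0=|\Gamma_j|$. Call the restrictions of $a$ to the cosets of $\Gamma_j$ \emph{cells}. Resampling at most a fraction $\eps$ of the cells makes them all independent. This changes $V_i$ and $V_{i+1}$ by at most $\eps$, so we assume that the cells are independent.

Long carries prevent a direct use of McDiarmid's inequality, so we first replace $E_N$ by a local minorant. Let $\nu=\lceil\eps^{-2}\rceil$. Fix integers $T_1<\dots<T_{\nu+1}$, with $T_1$ and all successive ratios large in terms of $\eps$ and $k_0$. Let $N$ be a multiple of all of them.

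For $T\in\{T_1,\dots,T_\nu\}$, cut $[0,N)$ into blocks of length $T$. For the block starting at $t$, form $\hat a$ from $p^ta$ by truncating the independent entries of each cell to $T$ digits. Then $\|\hat a_\gamma-p^ta_\gamma\|\le k_0p^{-T}$. Let $E^T(a,w)$ be the average, over all $\gamma$ and all blocks, of
\[
\inf\Bigl\{\frac1T\sum_{t'<T}\psi(p^{t'}a',p^{t'}w'):\ \|a'-\hat a_\gamma\|,\ \|w'-p^tw_\gamma\|\le k_0p^{-T}\Bigr\}.
\]
Then $E^T\le E_N$. Moreover $E^T$ depends on $a$ through $Z=|\Gamma_{i+1}|N/(k_0T)$ independent groups of digits, each of which affects it by at most $1/Z$.

\smallskip\noindent
\emph{Claim.} There are sets $\mathcal P_T$ of at most $\exp(\eps^2Z)$ arrays, and a function $\epsilon(a)$ with mean at most $\eps$, such that
\[
E_N(a,w)\le\max_T\max_{\delta\in\mathcal P_T}E^T(a,\tilde w+\delta)+O(\eps)+\epsilon(a)
\]
whenever $w$ is generic and $\tilde w$ is entrywise within $p^{-N}$ of $w$.

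\smallskip
A \emph{run} of $z=a_\gamma\pm w_\gamma$ is a maximal interval of times $t\in[0,N)$ with $\|p^tz\|<p^{-2}$. During a run, $p^tz$ stays on one side of $0$. By the pigeonhole principle there are consecutive scales $T<T'$ such that the runs with length in $[\eps T,\eps T')$ have total length at most $2\eps^2N|\Gamma_{i+1}|$. Call these runs \emph{medium}, and the longer ones \emph{long}.

Discard a pair ($\gamma$, block) if the block meets a medium run at $\gamma$ or contains an end of a long one. This removes a fraction $O(\eps)$ of the pairs. Discard it also if the block lies in long runs of both $a_\gamma+w_\gamma$ and $a_\gamma-w_\gamma$. In that case $\|2p^ta_\gamma\|\le2p^{-T}$ at the start of the block, and these pairs are accounted for by $\epsilon(a)$.

Put $g=\lceil\eps T\rceil$. For each block $[t,t+T)$ that lies in a long run of exactly one of $a_\gamma\pm w_\gamma$, include in $\delta_\gamma$ a term $\pm p^{g-t-T}$. Choose its sign so as to move that point away from $0$. For each $\gamma$, the resulting sequence in $\{0,\pm1\}^{N/T}$ changes value at most $4N/(\eps T')$ times. As $T'/T$ is large, there are at most $\exp(\eps^2Z)$ possible arrays $\delta$.

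Consider a pair that was not discarded. In the infimum defining $E^T(a,\tilde w+\delta)$, the points $p^t(a_\gamma\pm w_\gamma)$ are displaced by the chosen $\pm p^{g-T}$, if any, plus $O(k_0p^{-T})$. During the first $T-2g-3$ steps the displacement stays below $2p^{-g-3}$. It can therefore reach $0$ only in a run of length at least $g$. Such a run is long and contains the block, and then the displacement is directed away from $0$. So no jump of $B$ is met during these steps, and the block average drops by $O(\eps)$. This proves the Claim.

Now fix $w_0$. Write an element of $w_0+K_{i+1}$ as in (1), and round its diagonal part to $N$ digits. By the Claim, it suffices to bound $E^T(a,\cdot)$ on a fixed collection of at most
\[
p^{N|\Gamma_i|}\exp(\eps^2Z)=\exp\bigl((k_0Tu^{-1}\log p+\eps^2)Z\bigr)\le\exp(\tfrac32\eps^2Z)
\]
cosets of $K_i^u$. Its maximum on each coset has mean at most $V_i+o(1)$, since $E^T\le E_N$. By McDiarmid's inequality, the probability that any of these maxima exceeds its mean by $\eps$ tends to zero as $N\to\infty$.
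\end{proof}

\subsection{Arrays that determine most digits}
Let $a\in\bT_2$ and $h\in\T^{\Gamma_2}$ have rational entries, and fix $T$. Call an irrational $x\in\T$ {\bf improvable} if there are a line $\Lambda$ and a real number $\delta\in p^{-T}\Z$ with the following two properties. First, as $x$ moves along the segment to $x+\delta$, no point $h_\gamma+x$ with $\gamma\in\Lambda$ meets $\pm a_\gamma$. Second, this move increases
\[
\sum_{t<T}\sum_{\gamma\in\Lambda}\psi\bigl(p^ta_\gamma,p^t(h_\gamma+x)\bigr)
\]
by at least $1$.

\begin{lemma}\label{L:pin}
For large $T$ there is an open ball $\Omega_T\subset\bT_2$ with the following property. For all rational $a\in\Omega_T$ and $h$, the irrational $x$ that are not improvable lie in $p^{O(\sqrt T)}$ of the $T$-arcs. The implied constant depends only on $p,u_1,u_2$.
\end{lemma}

\begin{proof}
Put $c=200u_1u_2$. Let $\Omega_T$ be a very small ball about
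\[
cp^{-T}\,(1,1,-2,0,\dots,0)\otimes(1,1,-2,0,\dots,0).
\]
We regard the $a_\gamma$ as small real numbers, whose sum on each line is zero. Fix $t_*=T-O(1)$ with $\eps_0=cp^{t_*-T}<1/100$. For $t\le t_*$, the inner sum over $\Lambda$ above equals $\frac12G_t(x)$, where
\[
G_t(x)=-\sum_{\gamma\in\Lambda}\sgn(a_\gamma)\,\mathbf 1\bigl[\|p^t(h_\gamma+x)\|<p^t|a_\gamma|\bigr].
\]
For $t<t_*$ we have
\begin{equation}\label{E:transfer}
G_{t+1}(x)=\sum_{j=0}^{p-1}G_t(x+jp^{-t-1}).
\end{equation}

We claim that for some line, $G_{t_*}>0$ on an interval longer than $p^{-T}$. Use the variable $p^{t_*}x$, put $h'=p^{t_*}h$, and first let $a$ be the centre of the ball. On the first three rows and columns, $G_{t_*}=\pm(\mathbf 1_{I_1}+\mathbf 1_{I_2}-\mathbf 1_{I_3})$. The three arcs have radii $\varrho,\varrho,2\varrho$, where $\varrho=2\eps_0$ on the third row and column and $\varrho=\eps_0$ on the others.

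Suppose that all six functions vanish outside sets of measure less than $\eps_0/4$. Then $I_1$ and $I_2$ nearly tile $I_3$. Relative to the centre of $I_3$, their centres are within $\eps_0/2$ of $\varrho$ and $-\varrho$, in some order, and at distance less than $\varrho+\eps_0/4$. So there are $i,j\in\{1,2\}$ with
\[
h'_{i3}-h'_{33}\ge\tfrac32\eps_0,\qquad h'_{3j}-h'_{33}\le-\tfrac32\eps_0 .
\]
But $h'_{ij}$ is within $\frac54\eps_0$ of both $h'_{i3}$ and $h'_{3j}$, a contradiction.

Each of the six functions has integral zero and absolute value at most $2$. So one of them is positive on a set of measure at least $\eps_0/16$. For all $a$ in a small ball, uniformly in $h$, it is positive on a set of measure at least $\eps_0/20$ made of at most $u_1u_2$ arcs. This proves the claim. Fix such a line.

Let $x$ be non-improvable, and put $T_0=\lceil\sqrt T\,\rceil$. Let $t_1$ be the first time at which $\|p^{t}(h_\gamma+x)\|\ge p^{-T_0}$ for all $\gamma$, with $t_1=T$ if this does not happen before $T$. Let $C$ be a large constant. We claim that either $t_1\ge T-2CT_0$, or $G_t(x)>0$ for some $t\in[t_1,t_1+CT_0]$.

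Suppose not. Let $t$ be the first time in $[t_1,t_*]$ with $G_t(x)>0$. If there is none, put $t=t_*$ and shift $x$ by an element of $p^{-T}\Z$ to make $G_{t}$ positive. By \eqref{E:transfer}, a further shift in $p^{-t}\Z$ makes $G_{t'}$ positive for all $t'\le t$. Put $t_2=t_1+T_0+1$, and reduce the total shift $\delta$ modulo $p^{-t_2}$ so that $|\delta|\le p^{-t_2}$.

The move from $x$ to $x+\delta$ meets no jump at time $t_1$, hence none at earlier times. It gains at least $\frac12$ at each time in $[t_2,t)$. It loses $O(T_0)$ between $t_1$ and $t_2$, and $O(1)$ from time $t$ on. Since $t-t_1\ge CT_0$, the point $x$ is improvable, a contradiction.

Now count the first $T$ digits of $x$, given $t_1$. Before $t_1$, each group of $T_0$ digits has $O(1)$ possibilities. The next $O(T_0)$ digits are free. If $G_t(x)>0$, the digits from $t$ to $T$ have $O(1)$ possibilities. The total is $p^{O(\sqrt T)}$.
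\end{proof}

\section{Estimates for frames}\label{S:frames}

Fix an integer $n_0\ge1$ and distinct primes $u_1,\dots,u_{i_1}$ not dividing $2pn_0$, with $i_1\ge3$. Put $k=u_1\cdots u_{i_1}$ and $\Delta=u_1u_2u_3$. Identify $\Gamma_{i_1}$ with $\Z/k$, so that $\Gamma_3$ is its subgroup of order $\Delta$. In this section $K_i$ denotes the group of arrays on $\Z/k$ whose restriction to each coset of $\Gamma_i$ lies in the earlier $K_i$. This does not change $U_i$.

There are infinitely many primes $r$ with
\[
k\mid\ord_r(p),\qquad \ord_r(p)>r^{1/3}.
\]
Indeed, by Chebotarev's theorem a positive proportion of primes satisfy $r\equiv1\bmod k$ with $p$ not a $u_j$-th power modulo $r$ for any $j$. On the other hand, only $O(x^{2/3})$ primes $r\le x$ have $\ord_r(p)\le r^{1/3}$. For such an $r$ put
\[
n=n_0\ord_r(p),\qquad H_i=\sum_{j\le i}\T[p^{n/u_j}+1]\qquad(3\le i\le i_1).
\]
Then $(r,n,\Delta,H_i)$ is a frame.

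For $z\in\T[p^{2n}-1]$ let $\arr z=(p^{2n\gamma/k}z)_{\gamma\in\Z/k}$. We have $\arr\alpha\in\bT_{i_1}$ for $\alpha\in\T[r]$, and $\arr h\in K_i$ for $h\in H_i$. Since $p^n$ fixes $\alpha$ and negates $h$,
\begin{equation}\label{E:fpsi}
f(\alpha+h,x)=\frac1\Delta\sum_{\gamma\in\Gamma_3}\psi(\arr\alpha_\gamma,\arr h_\gamma+x).
\end{equation}

\begin{lemma}\label{L:equi}
As $r\to\infty$, the orbit $\{\arr{p^t\alpha}\}_t$ becomes equidistributed in $\bT_{i_1}$, uniformly in $\alpha\in\T[r]\setminus\{0\}$.
\end{lemma}

\begin{proof}
The character group of $\bT_{i_1}$ is $\Z[\zeta_k]$. A character $\chi(\zeta_k)\ne0$ sends $\arr{p^t\alpha}$ to $\chi(p^{2n/k})p^t\alpha$. Since $p^{2n/k}$ has order $k$ modulo $r$, the integer $\chi(p^{2n/k})$ is nonzero modulo $r$ for large $r$. By Bourgain--Glibichuk--Konyagin \cite{BGK06}, the average of a nontrivial additive character over a subgroup of $\F_r^*$ of order greater than $r^{1/3}$ tends to zero uniformly as $r\to\infty$. Apply Weyl's criterion.
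\end{proof}

We shall apply this lemma only to bounded functions that are continuous almost everywhere. Below, $r$ is large in terms of all the $u_j$, and $N$ is large in terms of $r$.

\subsection{The first digit sum}

\begin{proposition}\label{P:xi}
Let $\eps>0$. For large $r$, all $\alpha\ne0$ and all $3\le i\le i_1$,
\[
\bigl|\max_{h\in H_i}\xi(\alpha,h)-U_i\bigr|\le\eps .
\]
\end{proposition}

\begin{proof}
Given $x$ and $t$, let $w^{(t)}$ be the sum of $\arr{p^th}$ and the array that equals $p^{t+2n\gamma/k}x$ on the coset $\gamma+\Gamma_3$, for $0\le\gamma<k/\Delta$. Then $w^{(t)}\in K_i$. For fixed $N_1$, equation \eqref{E:fpsi} gives
\begin{equation}\label{E:average}
X_N(e,x)=\sum_{t<N}E_{N_1}(\arr{p^t\alpha},w^{(t)})+O(1),
\end{equation}
with an error independent of $N$ and $x$. Bound each term by its maximum over $K_i$. Taking $N_1$ large and then $r$ large, Lemma \ref{L:equi} gives the upper bound.

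For the lower bound, consider the torus of tuples $(w_1,\dots,w_i)$ that parametrizes $K_i$. The conditions $w_\gamma=\pm a_\gamma$ cut it into finitely many open regions, each containing a ball of some radius $\varrho(a)>0$. The function $E_{N_1}(a,\cdot)$ attains its maximum on a component of the preimage, under multiplication by $p^{N_1}$, of a region for $p^{N_1}a$. So it is maximal on a ball of radius $p^{-N_1}\varrho(p^{N_1}a)$.

Let $E^*(a)$ be the largest value of $\min E_{N_1}(a,\cdot)$ on a closed ball of radius $p^{-N_1-g}$ in the sup norm. Since $p^{N_1}a$ is Haar distributed, we can choose $g$, and then $N_1$ much larger than $g/\eps$, so that $\Ex E^*\ge U_i-\eps/4$. For large $r$, the function $t\mapsto E^*(\arr{p^t\alpha})$, which has period $n/k$, has average at least $U_i-\eps/2$. Also
\[
b(\alpha+h)=\frac kn\sum_{0\le t<n/k}E_1(\arr{p^t\alpha},\arr{p^th}).
\]

Write $h=\sum_jh_j$ with $h_j\in\T[p^{n/u_j}+1]$. The first $n/u_j$ digits of $h_j$ are arbitrary, and $p^{n/u_j}h_j=-h_j$. The time intervals $2n\gamma/k+[0,n/k)$, for $0\le\gamma<k/u_j$, are disjoint modulo $n/u_j$. So we may cut $[0,n/k)$ into blocks of length $N_1+g$, and prescribe the tuple $(\arr{p^th_j})_j$ to within $p^{-N_1-g}$ at the start of each block. We prescribe the centre of a best ball. For a suitable starting point of the blocks and large $r$, this gives $\xi(\alpha,h)\ge b(\alpha+h)\ge U_i-\eps$.
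\end{proof}

\begin{proposition}\label{P:few}
Given $s>0$, $u_1$ and $u_2$, there are $\delta_0>0$ and $u_0$ with the following property. Let $u_3\ge u_0$, and let the later primes be arbitrary. Then for large $r$, all $3\le i\le i_1$, all $e\in(\T[r]\setminus\{0\})\times H_i$ and all large $N$, the $x$ with $X_N(e,x)\ge(U_i-\delta_0)N$ lie in at most $p^{sN}$ of the $N$-arcs.
\end{proposition}

\begin{proof}
Fix $T$ large in terms of $s,u_1,u_2$, and let $\varpi>0$ be the measure of $\Omega_T$. Call the $u_3$ cosets of $\Gamma_2$ in $\Gamma_3$ \emph{planes}. Call a time $t$ \emph{rich} if $\arr{p^t\alpha}$ lies in $\Omega_T$ on at least $\varpi u_3/2$ planes. Under Haar measure the planes are pairwise independent. By Chebyshev's inequality and Lemma \ref{L:equi}, at most a fraction $s/5$ of all times fail to be rich, provided $u_3\ge u_0$ and $r$ is large.

Let $X_N(e,x)\ge(U_i-\delta_0)N$. We may move $x$ slightly to an irrational point without decreasing $X_N$, at the cost of a factor $3$ in the count. Call a rich time $t$ \emph{wasteful} if $p^tx$ is improvable, for the arrays $\arr{p^t\alpha}$ and $\arr{p^th}$, on at least half of the planes just mentioned. At a rich time that is not wasteful, Lemma \ref{L:pin} and double counting confine $p^tx$ to $p^{O(\sqrt T)}$ of the $T$-arcs. This bound does not depend on $u_3$.

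We next bound the number of wasteful times. Take $N_1$ in \eqref{E:average} to be a large multiple of $T$, and cut $[0,N_1)$ into blocks of length $T$. An improvement $\delta$ in the block starting at $t'$ is carried out by adding $p^{-t'}\delta$ to $w^{(t)}$ on one line. This keeps $w^{(t)}$ in $K_i$. It does not affect later blocks, because $p^T\delta\in\Z$. It does not change the summands in earlier blocks, because it meets no jump at time $t'$.

So we can carry out the improvements on all planes, in all cosets of $\Gamma_3$, from the first block to the last. Each wasteful block raises the sum of $\psi$ by at least $\varpi u_3/4$. For large $N_1$ and $r$, the improved right side of \eqref{E:average} is still at most $(U_i+\delta_0)N+O(1)$. Hence the wasteful times make up at most a fraction $8u_1u_2T\delta_0/\varpi+o(1)$ of $[0,N)$. Choose $\delta_0$ to make this less than $s/5$.

For some residue class modulo $T$, at most a fraction $s/2$ of the times in the class are wasteful or not rich. Specify the class, these times, and the $T$ digits of $x$ following each time in the class. There are at most $O(2^{N/T}p^{sN/2+O(N/\sqrt T)})$ possibilities, which is less than $p^{sN}$ for large $N$.
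\end{proof}

\subsection{The second digit sum}

\begin{proposition}\label{P:weak}
There are constants $c,C>0$ and $0<\theta<1$, depending only on $p$, such that for large $r$ conditions {\rm(A1)} and {\rm(A2)} hold with $\mu=c/\sqrt\Delta$ and $\mu'=C/\sqrt\Delta$.
\end{proposition}

\begin{proof}
Lemma \ref{L:equi} gives $b(\alpha)\to0$. Let $a$ be the restriction of $\arr{-\alpha}$ to $\Gamma_3$. By \eqref{E:fpsi}, $Y_N$ is a function of $a$ and $y$. Under Haar measure the $a_\gamma$ are pairwise independent, and $\Gamma_3$ splits into eight sets on each of which they are independent.

\emph{The lower bound.} Put $s_j(t)=\Delta^{-1}\sum_\gamma\sin(2\pi jp^ta_\gamma)$. The Fourier series of $B$ gives
\[
Y_N(e,y)=-\sum_{t<N}\sum_{j\ge1}\frac{s_j(t)}{\pi j}\cos(2\pi jp^ty).
\]
Under Haar measure, $s_j(t)$ has second moment $1/(2\Delta)$ and fourth moment $O(\Delta^{-2})$. So, as $r\to\infty$, the time average of $|s_j(t)|$ tends to a number $\sigma\asymp\Delta^{-1/2}$ that is independent of $j$. Integrate $Y_N$ against the Riesz product
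\[
\prod_{t<N,\ t\text{ even}}\bigl(1-\eps\sgn s_1(t)\cos(2\pi p^ty)\bigr),\qquad 0<\eps\le\tfrac12,
\]
which is a probability density. Its frequencies $p^t$ contribute at least $\frac{\eps}{2\pi}\sum_{t\text{ even}}|s_1(t)|$. Its other frequencies of the form $jp^t$, with leading term $p^{t+g}$, have $j\ge p^g/2$ and total weight at most $\eps^2g(3/2)^g$. For large $r$, dominated convergence gives $\omega(e)\ge(\eps/20-O(\eps^2))\sigma$. A small fixed $\eps$ yields $\omega(e)\ge c/\sqrt\Delta$.

\emph{The upper bounds.} For uniform $z$, the sum $\sum_{t<N}B(p^tz)$ has mean zero and differs by $O(1)$ from a sum of $N$ independent bounded variables, one for each digit. So it is sub-Gaussian with variance parameter $O(N)$. We have $B(z+\delta)\le B(z)+\delta$ for $\delta\ge0$. Hence on an $N$-arc $[y_0,y_1)$,
\[
Y_N\le1+\frac1{2\Delta}\sum_{\gamma}\sum_{t<N}\bigl(B(p^t(a_\gamma+y_0))+B(p^t(a_\gamma-y_1))\bigr),
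\]
and there is a similar bound for $-Y_N$. For real $v$, let $Z_N$ be the sum over all $N$-arcs of the supremum of $\exp(v\sqrt\Delta\,Y_N)$ on the arc. H\"older's inequality over the eight sets, followed by Jensen's inequality, gives
\[
\Ex\log Z_N\le N(\log p+C_1v^2)+|v|\sqrt\Delta ,
\]
where $C_1$ is an absolute constant.

Moreover $Z_{N+N'}(a)\le Z_N(a)Z_{N'}(p^Na)$. Apply Lemma \ref{L:equi} to $\log Z_{N_1}$ for a large $N_1$, and average over the starting points of blocks of length $N_1$. For fixed $v\neq0$, large $r$ and large $N$, our array $a$ therefore satisfies
\[
Z_N\le p^N\exp(2C_1v^2N).
\]
Taking $v=1$ gives $\omega(e)\le C/\sqrt\Delta$. Taking $v=\pm c/(400C_1)$ gives (A2), with $\theta$ depending only on $p$.
\end{proof}

\section{Proof of the main theorem and its corollary}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $\eta=\frac12-\lambda\in(0,\frac14)$, and let $n_0$ be its denominator. Take $c,C,\theta$ from Proposition \ref{P:weak}, and put $s=\theta^2/10^5$. All primes $u_j$ below are distinct and do not divide $2pn_0$.

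By Proposition \ref{P:steps}(3) with $j=0$, we can fix $u_1,u_2$ so that $V_3<\eta/2$ for all large $u_3$. Take $\delta_0$ and $u_0$ from Proposition \ref{P:few}. Fix such a prime $u_3\ge u_0$ for which
\[
\mu'=C/\sqrt\Delta\le\min(\delta_0/11,\ \eta/4).
\]
Put $\mu=c/\sqrt\Delta$ and $\eps=\theta\mu/10^8$.

Choose the remaining primes in stages. Let $\eps'$ be a sufficiently small multiple of $\eps$. In each stage take finitely many primes, all large in terms of $\eps'$ and the earlier stages, whose reciprocals have sum in $[\eps'/2,\eps']$. This is possible because the sum of the reciprocals of the primes diverges. By Proposition \ref{P:steps}(3), we have $V_{i+1}\le V_i+\eps$ for $i\ge3$. By Proposition \ref{P:steps}(2), after finitely many stages we reach an index $i_1$ with $U_{i_1}>\eta+\eps$.

Now take $r$ so large that Propositions \ref{P:xi}, \ref{P:few} and \ref{P:weak} apply. Let $S_i$ be the maximum of $\xi+\omega$ for the frame $(r,n,\Delta,H_i)$. Then
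\[
S_4\le V_4+\eps+\mu'<\eta<S_{i_1}.
\]
The function $\omega$ depends only on $\alpha$. So for $i\ge5$, Propositions \ref{P:xi} and \ref{P:steps}(1) give
\[
S_i-S_{i-1}\le U_i-U_{i-1}+2\eps\le V_i-V_{i-2}+2\eps\le4\eps .
\]
Let $i\ge5$ be least with $S_i>\eta$. Then $S_i-\eta\le4\eps$, which gives (A4). Also $U_i\le S_i+\eps\le\eta+\mu'$, so $\eta-10\mu'\ge U_i-\delta_0$, and Proposition \ref{P:few} gives (A3). Conditions (A1) and (A2) hold by Proposition \ref{P:weak}, and $n\eta\in\Z$. Key Lemma \ref{L:key} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
For $\frac14<\lambda<\frac12$ use Theorem \ref{T:main}. For $\lambda=1/n$ with $n\in\{2,4\}$, the curve $y^p-y=x^{(p^n-1)/(p-1)}$ has first slope $1/n$ by \cite[Theorem 1.1]{MZ24}. The congruence follows from
\[
\#C(\F_{p^m})-1=p^m-\sum_i\alpha_i^m.
\]
The generating series of these integers is a rational function whose $p$-adically smallest pole has absolute value $p^{\lambda}$. Its radius of convergence is therefore $p^\lambda$. That is, $\liminf_m v_p(\#C(\F_{p^m})-1)/m=\lambda$.
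\end{proof}

\begin{remark}\label{R:limit}
The restriction $\lambda>1/4$ comes from the inequality $\psi(z,w)\le\frac14+\frac12B(2z)$, valid for $2z\ne0$, which gives $U_i\le\frac14$. To go below $1/4$ with the triples of Proposition \ref{P:slope}, both digit sums would have to be large, whereas our verification of (A3) needs the second one to be small. We do not know whether every rational number in $(0,1/4)$ is the first slope of a curve in each characteristic.
\end{remark}

\end{document}
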